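\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\X{\mathcal{X}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}

\title{Singularity confinement and space-time chaos in lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The quasi-integrable lattice equation of Kanki, Mase and Tokihiro has confined singularities, while the degrees of its iterates grow exponentially. We prove the stronger statement that its complex solutions have positive topological entropy per lattice site, for all non-zero coefficients. The entropy equals $\ln\max(k,l)$ when the two exponents $k,l$ of the equation differ, and lies between $\ln k$ and $\ln k+2/(\pi k)$ when they coincide. Positivity extends to lattices of every dimension, with an exact value when one exponent dominates. For the one-dimensional reductions, the topological entropy obeys the same bounds in the limit of large order, even when the algebraic entropy tends to zero.
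\end{abstract}

\section{Introduction}
Whether a discrete dynamical system is integrable or chaotic is usually judged by indirect tests.
The singularity confinement test \cite{SC} requires a spontaneous singularity to disappear after finitely many steps.
The algebraic entropy \cite{BV} measures the exponential growth rate of the degrees of the iterates.
Hietarinta and Viallet \cite{HV} showed that the two tests can disagree, since the mapping
\begin{equation}\label{HVeq}
x_{n+1}+x_{n-1}=x_n+\frac{a}{x_n^2}
\end{equation}
is confining and has positive algebraic entropy.
For this mapping the degree growth does imply chaos.
It lifts to an automorphism of a complex rational surface \cite{Takenawa}, whose topological entropy equals the algebraic entropy by the theorems of Gromov and Yomdin \cite{Gromov,Yomdin}.

Kanki, Mase and Tokihiro \cite{KMT} called such systems {\it quasi-integrable}, and found the first example on a two-dimensional lattice:
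\begin{equation}\label{eq2d}
x_{t,n}+x_{t-1,n-1}=\frac{a}{x_{t,n-1}^k}+\frac{b}{x_{t-1,n}^l}\qquad (k,l\ge 2\ \text{even},\ \ ab\neq 0).
\end{equation}
Their main case is $k=l$, for which they stated co-primeness, an algebraic form of confinement.
Together with Kamiya, they later proved co-primeness for a family of equations on lattices of arbitrary dimension, which contains \eqref{eq2d} \cite{KKMT2}, and they determined the algebraic entropy of the reductions for $k=l$ \cite{KKMT1}.
Rigorous methods for computing degrees from singularities are now available for lattice equations \cite{Mase} and for mappings of higher order \cite{Takenawa2}.

In these works non-integrability is detected by degree growth, which is weaker than chaos.
A rational mapping can have positive algebraic entropy and zero topological entropy \cite{Guedj}.
Moreover, even a chaotic reduction of a lattice equation produces only $e^{O(\nu)}$ distinguishable patterns on a square of side $\nu$.
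Space-time chaos, as studied for coupled map lattices and partial differential equations \cite{BS,TZ}, requires $e^{h\nu^2}$ patterns with $h>0$.
The rate $h$ is the topological entropy per site.
It is known for monomial equations on the unit circle, where it is a Mahler measure \cite{LSW}.
As far as we know, it has not been shown to be positive for \eqref{eq2d} or for its extensions.

In this paper we prove that, for all $a,b\in\C^\times$, the complex solutions of \eqref{eq2d} satisfy
\[
h=\ln\max(k,l)\quad (k\neq l),\qquad\qquad
\ln k\le h<\ln k+\frac{2}{\pi k}\quad (k=l)
\]
(Theorem \ref{thm2d}).
The exponential degree growth follows from this as a consequence.
We also show that $h>0$ for every equation of the multi-dimensional family of \cite{KKMT2}, and we find $h$ exactly when one exponent exceeds the sum of the others (Theorem \ref{thmd}).
Finally we estimate the topological entropy of the reductions (Theorem \ref{thmred}).

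The upper bounds combine the volume argument of Gromov \cite{Gromov,DS} with Kasteleyn's solution of the dimer model \cite{Kasteleyn}.
The lower bounds count inverse branches, in the spirit of Misiurewicz and Przytycki \cite{MP}, and use an anti-integrable limit in the sense of Aubry and Abramovici \cite{AA,MM}.
The coefficients are not assumed to be small or large; the small parameter of this limit is the value of a conserved quantity.

\section{Entropy of the lattice equation}
Let us use the time $j=t+n$ and the position $s=t-n$ as coordinates.
Then \eqref{eq2d} is the case $d=1$ of the equation of \cite{KKMT2},
\begin{equation}\label{eqd}
x(j+1,s)+x(j-1,s)=\sum_{i=1}^d\left(\frac{a_i}{x(j,s+e_i)^{k_i}}+\frac{b_i}{x(j,s-e_i)^{l_i}}\right).
\end{equation}
Here $s\in\Z^d$, the $e_i$ are the unit vectors, $a_i,b_i\in\C^\times$, and $k_i,l_i\ge2$ are even.
We call $(j,s)$ a {\it site} if $j+s_1+\cdots+s_d$ is even, and a {\it cell} otherwise.
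The unknowns live on the sites.
There is one equation for each cell, and the $2d+2$ sites in it are the {\it corners} of the cell.
Let $K$ be the largest of the $2d$ exponents, and let $K'$ be the sum of the other $2d-1$.
After permuting and reflecting the axes, we may assume that $K=k_1$.

Let $\X$ be the set of solutions that take values in $\C^\times$ at all sites.
We use the chordal distance $|x-y|/\sqrt{(1+|x|^2)(1+|y|^2)}$ on $\PP^1$.
For a finite set $B$ of sites, let $\N(B,\eps)$ be the largest number of elements of $\X$ any two of which are at distance greater than $\eps$ at some site of $B$.
The {\it entropy per site} is
\begin{equation}\label{defh}
h=\lim_{\eps\to0}\ \limsup_{B}\frac{\ln \N(B,\eps)}{|B|},
\end{equation}
where $B$ runs through growing cubes.
The numbers $\N(B,\eps)$ do not change when $\X$ is replaced by its closure $\overline{\X}$ in the product of the copies of $\PP^1$.
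Thus $h$ is the topological entropy of the lattice translations on the compact space $\overline{\X}$.
In particular, any F{\o}lner sequence, such as growing squares in the $(t,n)$ plane, gives the same value \cite[Chapter 9]{KL}.

The values at the times $j=0,1$ are free initial data.
Since the evolution is invertible, each iterate is a non-zero rational function of finitely many of them.
By Baire's theorem, the data that give an element of $\X$ are dense.
Therefore {\it a finite pattern that is computed from initial data without meeting a zero can be approximated by elements of $\X$.}
This allows us to cut the lattice into independent pieces.

\begin{Lemma}\label{wall}
Choose any set of positions in $\Z^d$, and call them walls.
Suppose that $x(j,s)=\infty$ when $s$ is a wall and $x(j,s)\in\C^\times$ otherwise.
Suppose also that \eqref{eqd} holds, with $1/\infty=0$, whenever $s$ is not a wall.
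Then $x\in\overline{\X}$.
\end{Lemma}
\begin{proof}
In the initial data of $x$, replace $\infty$ by a number $Y$, and let $Y\to\infty$.
By induction forward and backward in time, each iterate on a wall is $\pm Y+O(1)$, and each of the other iterates tends to the corresponding value of $x$.
Now apply the preceding observation.
\end{proof}

\subsection{Upper bounds}
For a cell $f$ and a site $v$, let $\kappa(f,v)$ be the degree in $x(v)$ of the equation of $f$, after the denominators are cleared.
It equals $1$ for the two corners in the time direction, the corresponding exponent for any other corner, and $0$ if $v$ is not a corner.

Let $F$ be a finite set of cells, let $V$ be the set of their corners, and put $D=|V|-|F|$.
The equations of $F$ define a variety $\Gamma\subset(\C^\times)^V$.
They can be solved successively for their corners $x(j+1,s)$, so that $\Gamma$ is a graph over a Zariski open subset of $\C^D$.
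For $U\subset V$ with $|U|=D$, let $\deg_U$ be the number of points of $\Gamma$ with prescribed generic values on $U$, and put
\[
Z(F,U)=\sum_{\phi}\ \prod_{f\in F}\kappa(f,\phi(f)),
\]
where $\phi$ runs over the bijections $F\to V\setminus U$.
We call the product the {\it weight} of $\phi$.

\begin{Lemma}\label{volume}
For $0<\eps<1$ we have
\[
\N(V,\eps)\le\left(\frac{16|V|}{\eps^2}\right)^D\max_U\deg_U,
\qquad \deg_U\le Z(F,U).
\]
\end{Lemma}
\begin{proof}
Let $\omega_v$ be the Fubini--Study form of area $1$ on the factor $v$ of $(\PP^1)^V$, and let $\omega=\sum_v\omega_v$.
Then
\[
\int_{\overline\Gamma}\omega^D=D!\sum_U\deg_U\le |V|^D\max_U\deg_U .
\]
Given a point of $\Gamma$, rotate each sphere so that the point becomes the origin of $\C^V$, and take the Euclidean ball of radius $\eps/2$.
On this ball, $\omega$ is at least $1/(4\pi)$ times the Euclidean K\"ahler form $\omega_0$.
By Lelong's inequality, the integral of $\omega_0^D$ over a $D$-dimensional analytic subset of the ball through its center is at least $(\pi\eps^2/4)^D$.
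Hence the ball contributes at least $(\eps^2/16)^D$ to the integral above.
The balls belonging to $\eps$-separated points are disjoint, which proves the first inequality.

The second inequality is the multihomogeneous B\'ezout theorem \cite[Section 8.4]{SW}.
It states that the number of isolated solutions of a square system on a product of projective lines is at most the permanent of its matrix of degrees.
\end{proof}

For a cube of side $\nu$ we have $D=O(\nu^d)$, and so $D\ln|V|=o(|F|)$. Therefore
\begin{equation}\label{hZ}
h\le\limsup_F\frac{1}{|F|}\ln\max_U Z(F,U).
\end{equation}

Lemma \ref{volume} also shows that $h>0$ implies exponential degree growth.
Take $d=1$ and the square $0\le t,n\le\nu$, so that $D=2\nu+1$.
Let $\Delta_\nu$ be the largest degree of an iterate in this square, as a function of the data on $tn=0$.
B\'ezout's theorem gives $\deg_U\le\Delta_\nu^D$, and hence $\liminf\nu^{-1}\ln\Delta_\nu\ge h/2$.

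\begin{Proposition}\label{frozen}
We have $h\le\ln(K+K'+2)$. If $K>K'$, then $h\le\ln K$.
\end{Proposition}
\begin{proof}
The first bound follows from \eqref{hZ} and $\sum_v\kappa(f,v)=K+K'+2$.

Let $K>K'$. Both numbers are even, so $K\ge K'+2$.
Put $V_0=F+e_1\subset V$.
For a bijection $\phi$ of non-zero weight, draw an arrow from $f+e_1$ to $\phi(f)$ whenever these sites differ, and give it the weight $\kappa(f,\phi(f))/K$.
The arrows determine $\phi$, and the weight of $\phi$ is $K^{|F|}$ times the product of their weights.

Every arrow decreases $s_1$, so there are no cycles.
As $\phi$ is a bijection onto $V\setminus U$, the arrows form disjoint paths, which start at the points of $U\cap V_0$ and stop when they first leave $V_0$.
The weights of the arrows that can leave a given site add up to $(K'+2)/K\le1$.
Hence the total weight of all such paths from a given starting point is at most $1$.
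Dropping the condition of disjointness, we obtain $Z(F,U)\le K^{|F|}$.
\end{proof}

For \eqref{eq2d} this covers all cases with $k\neq l$. For $k=l$ we define
\begin{equation}\label{muk}
\mu_k=\ln k+\frac{2}{\pi}\sum_{i=0}^\infty\frac{(-1)^i}{(2i+1)^2k^{2i+1}}<\ln k+\frac{2}{\pi k}.
\end{equation}

\begin{Proposition}\label{dimer}
For equation \eqref{eq2d} with $k=l$ we have $h\le\mu_k$.
\end{Proposition}
\begin{proof}
In the $(t,n)$ plane the cells are unit squares.
Consider a block of $r\times r$ cells.
Let $Z_r\ge1$ be the total weight of those injections from its cells to their corners whose image contains all interior sites of the block.

Let $F$ be a square whose side $\nu$ is a multiple of $r$, and divide it into blocks.
At most $D=2\nu+1$ blocks have a point of $U$ in their interior.
On every other block, $\phi$ restricts to an injection counted by $Z_r$. Hence
\begin{equation}\label{blocks}
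Z(F,U)\le(2k+2)^{r^2D}\,Z_r^{\,|F|/r^2},
\end{equation}
and $h\le r^{-2}\ln Z_r$ for every $r$.

Let $\mathcal K$ be the matrix $(\kappa(f,v))$ of a block, with the sign reversed at the upper right corner of each cell.
The graph joining the cells to their corners is planar.
Each of its bounded faces is a quadrilateral with exactly one negative edge.
By Kasteleyn's lemma \cite{Kasteleyn}, the product of the signs along a cycle of length $2c$ is then $(-1)^{c+1}$, provided that the cycle encloses an even number of vertices.
Two injections counted by $Z_r$ that have the same image $I$ differ by cycles of this kind, because the enclosed vertices are cells or interior sites and are matched among themselves.
Thus they have the same sign in the minor of $\mathcal K$ with columns $I$.
There are at most $2^{4r}$ possible sets $I$, so the Cauchy--Binet formula gives
\[
Z_r\le 2^{4r}\det(\mathcal K\mathcal K^{T})^{1/2}.
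\]

The matrix $\mathcal K\mathcal K^T$ is the restriction to the block of the convolution operator on $\Z^2$ with symbol $|P|^2$, where
\[
P(z,w)=1+kz+kw-zw\qquad(|z|=|w|=1).
\]
For a polynomial $g$, the quantity $r^{-2}\operatorname{tr}g(\mathcal K\mathcal K^T)$ therefore tends to the mean of $g(|P|^2)$ over the torus.
By uniform approximation the same is true for $g(y)=\ln(y+\eta)$ with $\eta>0$.
Letting $\eta\to0$, we see that $\limsup r^{-2}\ln Z_r$ is at most the mean of $\ln|P|$.
Jensen's formula in $z$ then gives
\begin{align}
\limsup_{r\to\infty}\frac{\ln Z_r}{r^2}
&\le\frac{1}{2\pi}\int_0^{2\pi}\ln\max\left(|k+e^{i\theta}|,|k-e^{i\theta}|\right)d\theta\notag\\
&=\ln k+\frac1\pi\int_{-\pi/2}^{\pi/2}\ln\left|1+\frac{e^{i\theta}}{k}\right|d\theta=\mu_k,\label{Zr}
\end{align}
where the last equality follows by expanding the logarithm.
\end{proof}

\subsection{Lower bound for a single largest exponent}
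Let us solve \eqref{eqd} in the direction of $e_1$:
\begin{equation}\label{side}
\frac{a_1}{x(j,s+e_1)^K}=x(j+1,s)+x(j-1,s)-R(j,s).
\end{equation}
Here $R(j,s)$ is the sum of the other $2d-1$ fractions, all of which belong to the time $j$.
At each site we can choose among $K$ roots.
These roots approach each other when $x$ is near $0$ or $\infty$.
Our task is to keep the whole solution away from these two values while retaining almost all of the choices.

\begin{Proposition}\label{stair}
If only one of the $2d$ exponents equals $K$, then $h\ge\ln K$.
\end{Proposition}
\begin{proof}
Note that $K\ge4$.
Fix $M\ge4$, and let $\delta=\delta(j)\in\{0,\dots,M\}$ be the distance from $j$ to $2M\Z$.

{\it Step 1: admissible values.}
We shall choose constants
\[
1\le X_0=X_1=X_2\le X_3\le\cdots\le X_M=X_{M+1}.
\]
A value $x$ at time $j$ is called {\it admissible} if
\begin{equation}\label{adm}
|x|\le X_\delta,\qquad |x|^{-K}\le C_0X_{\delta+1}.
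\end{equation}
All exponents in $R$ are at most $\theta K$ for some $\theta<1$.
Let $C$ be the sum of the moduli of the coefficients in $R$, and fix $C_0\ge1$ with $2+CC_0^\theta\le|a_1|C_0$.
If the values on the right of \eqref{side} are admissible, the second inequality of \eqref{adm} then holds automatically for the new site.
Thus the new site is admissible exactly when the right side of \eqref{side} has modulus at least $|a_1|X_\delta^{-K}$.

At a site with $\delta\le1$, the $K$ roots of an admissible value are at least $2\sin(\pi/K)(C_0X_0)^{-1/K}$ apart.
We take $X_0$ so large that this exceeds $2|a_1|X_0^{-K}$.
Then the following holds.
\begin{itemize}
\item[($*$)] If such a site occurs in \eqref{side} as $x(j\pm1,s)$, and the other terms on the right are fixed, then at most one of its roots makes the new site inadmissible.
\end{itemize}

{\it Step 2: the order of the construction.}
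Define the {\it level} of a site to be $s_1-\max(\delta,1)$.
In \eqref{side}, a site with $\delta\le1$ depends only on the two preceding levels.
A site with $\delta\ge2$ depends in addition on one site of its own level, with $\delta$ smaller by one; if $\delta=M$, it depends on two such sites.
So each level consists of the sites with $\delta\le1$, of chains with $\delta=2,\dots,M-1$, which we call {\it arms}, and of the sites with $\delta=M$, at which two arms meet.

On the levels $-2$ and $-1$ we put a non-zero constant for which the right side of \eqref{side} does not vanish.
If $X_0$ is large, this constant is admissible, and so are the roots at the sites of level $0$ with $\delta\le1$.

Suppose that admissible values have been assigned below level $\lambda$, and that the roots at the sites of level $\lambda$ with $\delta\le1$ are admissible.
We assign values to the latter sites as follows.
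\begin{itemize}
\item[(a)] At each site with $\delta=1$, choose a pair of roots $\pm x$, both of which make the following site with $\delta=2$ admissible.
This is possible by ($*$), since $K\ge4$.
\item[(b)] At each site with $\delta=0$, choose a root that makes both following sites, which have $\delta=1$ and level $\lambda+1$, admissible.
The signs left open in (a) do not matter here, because $R$ contains only even powers.
By ($*$), at most two roots are excluded.
\item[(c)] Fix the signs in (a) so that the sites with $\delta=0$ of level $\lambda+1$ are admissible.
This is possible by ($*$), since each sign affects only one of these sites.
\end{itemize}

{\it Step 3: the arms.}
Along an arm, \eqref{side} takes the form
\[
a_1x_i^{-K}=x_{i-1}+c_i\qquad(2\le i\le M).
\]
Here $x_1$ is already fixed, and $c_2,\dots,c_{M-1}$ are determined by the lower levels.
Of two arms that meet, we treat one first, putting $c_M=0$ for it.
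For the second arm the true value of $c_M$ is then known.

Call a string $(x_2,\dots,x_i)$ {\it good} if its entries are admissible, satisfy these equations, and $|x_i+c_{i+1}|\ge|a_1|X_{i+1}^{-K}$.
Let $g_i$ be the number of good strings.
By (a) the empty string is good, so $g_1=1$.
The good strings $(x_2,\dots,x_{i-1})$ have $Kg_{i-1}$ extensions by a root $x_i$.
All these roots are admissible, and hence $|x_i|\ge\varrho:=(C_0X_{i+1})^{-1/K}$.

We claim that the last entries of any two different extensions satisfy
\begin{equation}\label{sep}
|x_i-x_i'|\ge\sigma_iX_{i+1}^{-1-1/K},
\end{equation}
where $\sigma_i>0$ depends only on the equation and on $X_0,\dots,X_i$.
If they extend the same string, then $|x_i-x_i'|\ge2\varrho\sin(\pi/K)$.
Otherwise, by induction on $i$,
\[
\sigma_{i-1}X_i^{-1-1/K}\le|x_{i-1}-x_{i-1}'|=|a_1|\left|x_i^{-K}-x_i'^{\,-K}\right|\le|a_1|K\varrho^{-K-1}|x_i-x_i'|.
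\]
This proves \eqref{sep}.

Since $K>1+1/K$, we can choose $X_3,X_4,\dots$ successively so that the right side of \eqref{sep} exceeds $2|a_1|X_{i+1}^{-K}$.
These choices do not depend on the $c_i$.
Then at most one among {\it all} the extensions fails to be good.
Thus $g_i\ge Kg_{i-1}-1$, which gives $g_{M-1}\ge K^{M-3}$.
We choose any good string on each arm, and then any root at the sites with $\delta=M$.
This completes level $\lambda$.

{\it Step 4: counting.}
Take a cube $B$ of side $\nu$ with $0\le j<\nu$, placed so far in the direction $e_1$ that its past, down to $j=0$, lies in the positive levels.
The patterns constructed on $B$ can then be approximated by elements of $\X$.
Let the strings vary on the $(1+o(1))|B|/M$ arms contained in $B$, and make all other choices by fixed rules.
At the first stage where two such constructions differ, they are separated by \eqref{sep}.
All values are bounded by $X_M$, so the chordal separation is bounded below independently of $B$.
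Hence $h\ge(1-3/M)\ln K$, and $M$ is arbitrary.
\end{proof}

\subsection{Lower bound for equal exponents}
Now let $d=1$ and $k=l$.
Step 1 above is no longer available, and we use walls instead.
Put $\beta=-b/a$, and choose $\rho$ with $\rho^{-k}=\beta^{k+1}$.
For a word $\zeta=(\zeta_1,\dots,\zeta_L)$ of $k$-th roots of unity, define
\[
A_i(\zeta)=\zeta_1\rho+\zeta_2\rho^2+\cdots+\zeta_i\rho^i .
\]
An ordered pair $(\zeta,\zeta')$ is called {\it compatible} if $A_L(\zeta)A_L(\zeta')\neq0$ and
\[
\frac{A_i(\zeta)}{A_L(\zeta)}\neq\frac{A_i(\zeta')}{A_L(\zeta')}\qquad(0<i<L).
\]
Let $E_L$ be the number of compatible pairs, divided by $k^2$.

\begin{Lemma}\label{strip}
Let $L\ge2$, and consider the strip $0<s<2L$ with walls at $s=0$ and $s=2L$.
There is an $\eps>0$ such that, for every $T\ge1$, the strip has at least $E_L^{\,T}$ solutions with values in $\C^\times$, defined for all times, which are $\eps$-separated on $1\le j\le 2T+1$.
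\end{Lemma}
\begin{proof}
We introduce a parameter $\gamma\neq0$ and write
\begin{align*}
x(2\tau+1,2i-1)&=(-1)^\tau\gamma^k\beta^i\,z_{\tau,i}&&(1\le i\le L),\\
x(2\tau,2i)&=\gamma^{-1}u_{\tau,i}&&(1\le i<L).
\end{align*}
Put $S_i(z)=z_1+\cdots+z_i$.
The equation of the cell $(2\tau,2i-1)$ reads
\[
a\left(\beta^{-i}u_{\tau,i}^{-k}-\beta^{1-i}u_{\tau,i-1}^{-k}\right)=(-1)^\tau(z_{\tau,i}-z_{\tau-1,i}),
\]
where the terms on the walls vanish.
Summing over $i$, we see that $S_L(z_\tau)$ is conserved, and we set it equal to $1$.
The equations of the strip are then equivalent to
\begin{align}
a\beta^{-i}u_{\tau,i}^{-k}&=(-1)^\tau\left(S_i(z_\tau)-S_i(z_{\tau-1})\right),\label{ai1}\\
z_{\tau,i+1}^{-k}-\rho^{-k}z_{\tau,i}^{-k}&=\gamma^{k^2-1}a^{-1}\beta^{k(i+1)}\left(u_{\tau,i}+u_{\tau+1,i}\right),\label{ai2}
\end{align}
for $0<i<L$ and $\tau\in\Z$.

At $\gamma=0$, equation \eqref{ai2} says that each $z_\tau$ is one of the vectors
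\[
z=\left(\zeta_i\rho^i/A_L(\zeta)\right)_{1\le i\le L},\qquad A_L(\zeta)\neq0,
\]
which we call {\it states}.
Each state comes from exactly $k$ words, so there are at most $k^{L-1}$ states and exactly $E_L$ ordered compatible pairs of states.
If $z_{\tau-1}$ and $z_\tau$ are compatible, then \eqref{ai1} has $k^{L-1}$ solutions $u_\tau$.
The adjacency matrix of the compatibility relation is symmetric, so its spectral radius is at least its average row sum, which is at least $E_L/k^{L-1}$.
Hence at $\gamma=0$ there are at least $E_L^{\,T}$ strings $(z_0,u_1,z_1,\dots,u_T,z_T)$.
By the symmetry of the relation, each of them extends to all $\tau\in\Z$.

Let us continue such a sequence to $\gamma\neq0$.
The left side of \eqref{ai2} defines a map $\Phi$ from the hyperplane $S_L=1$ to $\C^{L-1}$.
At a state $z$, a vector in the kernel of $d\Phi$ is proportional to $z$ and has coordinate sum $0$, so it vanishes.
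Thus $\Phi$ is locally invertible.
Near a compatible pair, \eqref{ai1} gives $u_\tau$ as a holomorphic function of $(z_{\tau-1},z_\tau)$ on the chosen branch.
The system therefore takes the form
\[
z_\tau=\Phi_\tau^{-1}\left(\gamma^{k^2-1}G_\tau(z_{\tau-1},z_\tau,z_{\tau+1})\right),
\]
where the holomorphic maps $\Phi_\tau^{-1}$ and $G_\tau$ belong to a finite list.
For small $\gamma$, the right side is a contraction of a small ball in the supremum norm, uniformly in the chosen sequence.
Its fixed point differs from that sequence by $O(\gamma^{k^2-1})$.

For one sufficiently small $\gamma\neq0$, different strings thus remain a fixed distance apart.
The corresponding values of $x$ lie in a compact subset of $\C^\times$, so they are also separated in the chordal distance.
\end{proof}

For special $\rho$, such as roots of unity, the partial sums $A_i$ have many coincidences.
Reduction to a finite field lets us treat all $\rho$ at once.

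\begin{Lemma}\label{count}
For every $\rho\in\C^\times$ we have $\lim_{L\to\infty}(2L)^{-1}\ln E_L=\ln k$.
\end{Lemma}
\begin{proof}
Clearly $E_L\le k^{2L}$.
Fix an integer $Q>k^2$.
The quotient of the finitely generated ring $\Z[\rho^{\pm1},e^{2\pi i/k},1/Q!]$ by a maximal ideal is a finite field $\mathbb F$ of characteristic greater than $Q$.
In $\mathbb F$ the $k$-th roots of unity remain distinct, and $\rho$ has a finite order $e$.

Let $H\subset\mathbb F$ be the additive group generated by the elements $(\xi-\xi')\rho^i$ with $\xi^k=\xi'^k=1$.
Then $|H|>Q$.
A pair of words defines a walk
\[
W_i=A_i(\zeta)-A_i(\zeta')\in H,\qquad W_0=0,
\]
which waits at step $i$ if $\zeta_i=\zeta_i'$.
The pair is compatible if, in $\mathbb F$,
\begin{equation}\label{walk}
W_i\neq0\quad(0<i<L),\qquad W_L=0,\qquad A_L(\zeta)\neq0 .
\end{equation}
Indeed, in that case $A_L(\zeta')=A_L(\zeta)$ and $A_i(\zeta)A_L(\zeta')-A_i(\zeta')A_L(\zeta)=W_iA_L(\zeta)\neq0$ in $\mathbb F$.

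First we count the walks in $H\setminus\{0\}$ over a given interval of $\nu$ steps.
Start at a uniformly random point of $H\setminus\{0\}$.
At each step choose $(\zeta_i,\zeta_i')$ uniformly, and replace it by $(1,1)$ if it leads to $0$.
The transition matrices are symmetric, so the position stays uniformly distributed.
At each step, at most $k^2$ positions can lead to $0$.
From any other position, the pair is uniform on $k^2$ values.
The Shannon entropy of the $\nu$ pairs, conditioned on the starting point, is thus at least $\nu(1-k^2/Q)\ln k^2$.
Hence, for some starting point, at least $k^{2\nu(1-k^2/Q)}$ sequences of pairs avoid $0$.

Next we connect these walks to $0$.
Every finite connected graph has a vertex whose removal leaves it connected.
The Cayley graph of $H$ is vertex-transitive, so it remains connected when $0$ is removed.
Each generator is available at least once in any $e$ consecutive steps, and the walk may wait.
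Therefore any two non-zero points can be joined in exactly $e|H|$ steps that avoid $0$, starting at any time.

We now build words of length $L=\nu+2e|H|+3$ from six consecutive parts: a non-zero step, a waiting step, a connection to the starting point found above, one of the walks of length $\nu$, a second connection, and a final step to $0$.
The common root $\zeta_2=\zeta_2'$ of the waiting step does not affect $W$, and we choose it so that $A_L(\zeta)\neq0$.
Then \eqref{walk} holds.
Thus $\liminf(2L)^{-1}\ln E_L\ge(1-k^2/Q)\ln k$, and $Q$ is arbitrary.
\end{proof}

\subsection{The entropy per site}
The estimates above yield our main result.

\begin{Theorem}\label{thm2d}
Let $k,l\ge2$ be even, and let $a,b\in\C^\times$.
The entropy per site of \eqref{eq2d} satisfies
\[
h=\ln\max(k,l)\quad\text{if } k\neq l,\qquad\qquad \ln k\le h\le\mu_k\quad\text{if } k=l,
\]
where $\mu_k$ is given by \eqref{muk}.
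In all cases, the integer part of $e^h$ is $\max(k,l)$.
\end{Theorem}
\begin{proof}
For $k\neq l$, apply Propositions \ref{frozen} and \ref{stair}.
For $k=l$, the upper bound is Proposition \ref{dimer}.
To obtain the lower bound, put walls at all $s\in2L\Z$, and fill the strips independently with the solutions of Lemma \ref{strip}.
The resulting configurations belong to $\overline\X$ by Lemma \ref{wall}.
A strip together with one wall has $2L$ sites for each value of $\tau$.
Hence $h\ge(2L)^{-1}\ln E_L$, and Lemma \ref{count} gives $h\ge\ln k$.
The last assertion follows from $2/(\pi k)<1/(k+1)<\ln(1+1/k)$.
\end{proof}

If $k=l$ and $a,b$ are real with $ab<0$, then the real solutions alone have entropy at least $(\ln2)/4$ per site.
To see this, take $\rho>0$ and two real states with $S_i(z)>S_i(z')$ for $0<i<L$.
For $\rho\neq1$ we use $L=2$ and the states $(1,\pm\rho)/(1\pm\rho)$.
For $\rho=1$ we use $L=3$, $z=(1,1,-1)$ and $z'=(-1,1,1)$.
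Let the two states alternate in the order that makes $u_{\tau,i}^{-k}$ positive in \eqref{ai1}.
Then each $u_\tau$ has $2^{L-1}$ real values.
Lemma \ref{wall} and the contraction argument are valid over $\mathbb R$, and they give the lower bound $(L-1)(\ln2)/(2L)$.

Theorem \ref{thm2d} extends to higher dimensions as follows.

\begin{Theorem}\label{thmd}
For every $d\ge1$, all positive even exponents and all non-zero coefficients, the entropy per site of \eqref{eqd} satisfies
\[
\tfrac12\ln K\le h\le\ln(K+K'+2).
\]
If only one exponent equals $K$, then $h\ge\ln K$. If $K>K'$, then $h=\ln K$.
\end{Theorem}
\begin{proof}
In view of Propositions \ref{frozen} and \ref{stair} and Theorem \ref{thm2d}, it remains to prove $h\ge\frac12\ln K$ for $d\ge2$.
Declare $s$ to be a wall when $s_2+\cdots+s_d$ is odd.
The other half of the lattice splits into independent copies of \eqref{eq2d} with exponents $k_1,l_1$.
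Each copy has entropy at least $\ln K$, and Lemma \ref{wall} applies.
\end{proof}

Confinement and co-primeness for \eqref{eqd} are proved in \cite{KKMT2} under the condition $\min_i(k_il_i-1)>K$.
In every dimension $d\ge2$ this condition is compatible with $K>K'$.
For example, take $k_1=4d(d-1)+4$, $l_1=2$, and $k_i=l_i=2d$ for $i\ge2$.
For $d=2$ we obtain a confining equation on a three-dimensional lattice whose entropy per site is exactly $\ln12$.

\section{Reduction}
Let $k=l$, let $1\le p<q$ be co-prime integers, and put $N=p+q$.
The solutions of \eqref{eq2d} that depend only on $m=pt+qn$ satisfy
\begin{equation}\label{red}
y_m+y_{m-N}=\frac{a}{y_{m-q}^k}+\frac{b}{y_{m-p}^k}.
\end{equation}
As conjectured in \cite{KMT} and proved in \cite{KKMT1}, the algebraic entropy of \eqref{red} is $\ln\Lambda_{p,q}$, where $\Lambda_{p,q}>1$ is the largest real root of
\begin{equation}\label{char}
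\Lambda^{p+q}-k(\Lambda^p+\Lambda^q)+1=0.
\end{equation}
Let $h_{p,q}$ be defined as in \eqref{defh}, using the solutions $\Z\to\C^\times$ of \eqref{red} and intervals $B\subset\Z$.
This is the topological entropy of the corresponding birational map of $(\PP^1)^N$, in the sense of \cite{DS}.

\begin{Theorem}\label{thmred}
For every even $k\ge2$ and all $a,b\in\C^\times$,
\[
\ln k\le\liminf_{p+q\to\infty}h_{p,q}\le\limsup_{p+q\to\infty}h_{p,q}\le\mu_k .
\]
Moreover, $h_{p,q}>\ln\Lambda_{p,q}$ for all but finitely many pairs with $p\ge2$.
\end{Theorem}
\begin{proof}
The reduction identifies $(t,n)$ with $(t+q,n-p)$, so the sites with $0\le s<N$ form a fundamental domain.
Let $L=\lfloor N/2\rfloor$.
Put a solution from Lemma \ref{strip} on $0<s<2L$, put walls on the remaining positions of the domain, and extend periodically.
The resulting sequence is a limit of solutions of \eqref{red} with values in $\C^\times$.
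This follows from the proof of Lemma \ref{wall}, with $N$ consecutive terms as the initial data and with induction on $m$.
Increasing $\tau$ by $1$ increases $m$ by $N$. Hence
\[
h_{p,q}\ge N^{-1}\ln E_L ,
\]
and the right side tends to $\ln k$ by Lemma \ref{count}.

For the upper bound, note that the proof of Lemma \ref{volume} applies to any interval $F$ of equations \eqref{red}, with $D=N$.
The map $(t,n)\mapsto pt+qn$ identifies these equations with cells in the strip $0\le t<q$.
For $r<q$, blocks of $r\times r$ cells in this strip cover a long interval $F$ except for a proportion of at most $r/q+o(1)$.
The corners of each block remain distinct under the reduction, and at most $N$ blocks have a point of $U$ in their interior.
The argument that gave \eqref{blocks} now yields
\[
h_{p,q}\le\frac{\ln Z_r}{r^2}+\frac rq\ln(2k+2).
\]
We let $q\to\infty$ and then $r\to\infty$, and use \eqref{Zr}.

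Finally, \eqref{char} implies that $\Lambda=\Lambda_{p,q}$ satisfies
\[
k<\Lambda^p<k(1+\Lambda^{p-q})<2k.
\]
Thus $\Lambda<(2k)^{1/3}$ if $p\ge3$, and $\Lambda<(k+1)^{1/2}$ if $p=2$ and $q\ge5$.
Both bounds are smaller than $k$, which proves the last assertion.
\end{proof}

In particular, the algebraic entropy is less than $(\ln 2k)/p$ and tends to zero as $p\to\infty$, whereas the topological entropy remains at least $\ln k-o(1)$.
A gap between the two entropies is known for monomial maps \cite{HP}.
Theorem \ref{thmred} shows that their ratio is unbounded within a single hierarchy of confining recurrences.

\section{Conclusion}
We have shown that confinement and co-primeness are compatible with space-time chaos.
For all non-zero coefficients, the number of distinguishable complex solutions of \eqref{eq2d} grows exponentially with the area of the region observed.
The same holds for \eqref{eqd}, with the area replaced by the volume.
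The entropy per site is exactly the logarithm of the largest exponent whenever that exponent exceeds the sum of the others.
For the reductions with large $p$, the algebraic entropy detects only a vanishing fraction of the topological entropy.

Two questions are left open.
For $k=l$ we have located the entropy in an interval of length less than $2/(\pi k)$, but we have not found its exact value, nor decided whether it depends on $a/b$.
For real solutions we have proved positivity only when $k=l$ and $ab<0$.
The real case $a=b$, which is the one related to the mapping \eqref{HVeq}, requires a different construction.

\end{document}
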